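# Damping of second sound between the two-fluid and collisionless regions in a Bose gas

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A uniform Bose-condensed gas carries a sound wave that is mainly an oscillation of the condensate, with velocity close to $c_0=\sqrt{gn_c/m}$. It is called second sound when collisions are frequent and a Bogoliubov phonon when they are rare. Griffin's lectures [1] obtain both limits from the kinetic equations of Zaremba, Nikuni and Griffin (ZNG) [2]. In the two-fluid region the damping is proportional to $k^2$. In the collisionless region, the rate found in [1] is

$$\Gamma=\frac43\,\frac{a k_BT\,k}{\hbar}+\frac1{2\tau'} , \tag{1}$$

the sum of Landau damping and a $C_{12}$ collisional term. Here $a$ is the scattering length and $g=4\pi\hbar^2a/m$.

In this paper we solve the linearized ZNG equations between these limits. We keep both collision integrals in full and assume neither local equilibrium nor a relaxation time. With $\Lambda$ the thermal wavelength, define

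$$k_\ell=8\pi a^2n_c,\qquad k_*=\frac{4\pi a}{\Lambda^2},\qquad \epsilon\equiv\frac{k_\ell}{k_*}=\frac{gn_c}{k_BT}. \tag{2}$$

We take the dilute limit $\epsilon\to0$ with $n_c\Lambda^3$ between two positive constants, as happens at fixed $T/T_{BEC}<1$. Our main result is that throughout the range

$$k_\ell\ll k\ll k_*/\ln(1/\epsilon) \tag{3}$$

the mode appears in the density response as a narrow Lorentzian of half-width

$$\boxed{\;\Gamma=C_*\,\frac{a k_BT\,k}{\hbar}\,[1+o(1)],\qquad 1.16<C_*<1.19 .\;} \tag{4}$$

The constant $C_*$ is universal. In this range the damping is collisional, but it is neither quadratic in $k$ nor given by (1).

In Section 2, we reduce the density response to three matrix elements of the kinetic equation. In Section 3, we derive the estimates on the collision integrals that we need. In Section 4, we prove that the dilute limit exists and is governed by a scale-invariant Boltzmann equation. In Section 5, we bound $C_*$ above and below by explicit integrals and compare the result with the two known limits.

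We close this Introduction with the nearest earlier work. Transport coefficients in the two-fluid region are calculated in [3,4], and second sound damping for a hydrodynamic thermal cloud is also treated in [5]. The term $1/2\tau'$ comes from Williams and Griffin [6]. With the Bogoliubov spectrum, the collisionless coefficient $4/3$ becomes $3\pi/8$ [7]. Hiyane, Watabe and Nikuni [8] studied the crossover numerically, using a moment hierarchy with a relaxation-time approximation. To our knowledge, the regime (3)–(4) has not been identified before.

Mellin analysis of the spatially homogeneous three-wave operator is due to Escobedo, Pezzotti and Valle [9] and Escobedo [10], following methods of wave turbulence. Our function $W_0$ is, up to normalization, the one in [10]. Paired variational bounds for non-symmetric transport problems are familiar from [11]. Non-analytic transport arising from a broad range of mean free paths is known for other kinetic equations [12].

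## 2 Linearized kinetic equations at finite temperatures

We set $\hbar=k_B=1$ and start from Eqs. (60) and (87)–(89) of [1]. We use the Thomas-Fermi form of $\mu_c$ and add a weak probe potential $\delta V\propto e^{i(kz-\omega t)}$. With $f_B$ the Bose function and $f_0$ the equilibrium distribution, write

$$f=f_B\!\left(\frac{p^2}{2m}+gn_c({\bf r},t)\right)+\frac1T f_0(1+f_0)\,\psi .$$

The first term makes both collision integrals vanish to first order in the fluctuations. The kinetic equation becomes

$$[\hat L+i(kv_z-\omega)]\,\psi=-i\,(kv_z\,\delta\mu_c+\omega g\,\delta n_c),\qquad v_z=p_z/m. \tag{5}$$

The operator $\hat L$ is symmetric with respect to the weight $f_0(1+f_0)d{\bf p}/(2\pi)^3$. Its quadratic form is

$$\frac{2g^2n_c}{(2\pi)^5}\int(1+f_1)f_2f_3\,|\partial\psi|^2+\frac{g^2}{2(2\pi)^8}\int f_1f_2(1+f_3)(1+f_4)\,|\partial_4\psi|^2 .$$

Here $\partial\psi=\psi_1-\psi_2-\psi_3$ and $\partial_4\psi=\psi_1+\psi_2-\psi_3-\psi_4$. The integrals run over all momenta and include the conservation delta functions.

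An atom of energy $gn_c\ll E\ll T$ has a mean free path of order $E/(Tk_\ell)$. This equals $1/k$ at $E_k=\theta T$, where

$$\theta=k_\ell/k,\qquad d=gn_c/E_k=k/k_*,\qquad \theta d=\epsilon .$$

We measure energies in units of $E_k$, momenta in units of $mv_k=\sqrt{2mE_k}$, and rates in units of $kv_k$. Then

$$E=p^2+d,\qquad \nu(E)=\frac{\theta}{2\sinh(\theta E/2)},\qquad K=p_z-w,\qquad w=\frac{\omega}{kv_k}.$$

A bar will denote an average over directions, or over all collisions with given energies. We use the bilinear product $(h,\psi)=\int\overline{h\psi}\,d\mu$, with $d\mu=p^2\nu^2dp$.

Doing the angular integrals, we find that the quadratic form equals $(2mT^2k/\pi^2)D(\psi)$, where $D=D_{12}+D_{22}$ and

$$D_{12}=\frac12\int dE_2\,dE_3\;\nu_1\nu_2\nu_3\,\overline{|\partial\psi|^2},\qquad
D_{22}=\frac{\lambda\sqrt\theta}{2}\int dE_1dE_3dE_4\;p_{\min}\,\nu_1\nu_2\nu_3\nu_4\,\overline{|\partial_4\psi|^2}. \tag{6}$$

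Here $\lambda=1/(2\sqrt\pi\,n_c\Lambda^3)$ is of order one. In $D_{12}$ we have ${\bf p}_1={\bf p}_2+{\bf p}_3$ and $2{\bf p}_2\cdot{\bf p}_3=d$. Thus $E_1=E_2+E_3$, and the collision is allowed when $2p_2p_3\ge d$. Both forms vanish on $E$ and ${\bf p}$. We write $D(h,\psi)$ for the associated bilinear form.

For $S,S'\in\{p_z,w\}$, define the symmetric matrices

$$R(S,S')=\big(S,(\hat L+iK)^{-1}S'\big),\qquad \Pi(S,S')=-i\,\frac{8aTk}{\pi\omega}\,R(S,S').$$

As usual, $\omega$ means $\omega+i0$. The regulator only adds a positive multiple of the squared norm to $D$, and it is sent to zero first in every estimate.

The first two moments of $f$, the total continuity equation and $m\partial_t{\bf v}_c=-\nabla\mu_c$ give the exact relations

$$\begin{aligned}
g\,\delta\tilde n&=\Pi(w,p_z)\,\delta\mu_c+[\Pi(w,w)-\tilde\gamma]\,g\,\delta n_c,\\
g\,(\delta n_c+\delta\tilde n)&=[c_0^2k^2/\omega^2+\Pi(p_z,p_z)]\,\delta\mu_c+\Pi(p_z,w)\,g\,\delta n_c,\\
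\delta\mu_c&=g\,\delta n_c+2g\,\delta\tilde n+\delta V .
\end{aligned} \tag{7}$$

The parameter $\tilde\gamma=g\,g_{1/2}(e^{-\epsilon})/T\Lambda^3\simeq\sqrt2\,aT/c_0$ is that of [1]. It is of order $\sqrt\epsilon$.

Put $N=\ln(1/\epsilon)$ and $\kappa=\sqrt{dN}$. The range (3) means $\theta\to0$ and $\kappa\to0$. We consider $c_0k/2\le\omega\le2c_0k$, so that $w$ is of order $\sqrt d$. We shall prove that, uniformly in these frequencies,

$$R(p_z,p_z)\to\mathcal C,\qquad R(p_z,w)=O(\kappa),\qquad R(w,w)=O(\kappa^2), \tag{8}$$

where $\mathcal C$ is a positive number. Solving (7) then gives

$$\frac{\delta n}{\delta V}=\frac{n_ck^2}{m}\,\frac{1+o(1)}{\omega^2-(1-\tilde\gamma)c_0^2k^2+2i\omega\Gamma\,[1+o(1)]},\qquad \Gamma=\frac{4\mathcal C}{\pi}\,aTk . \tag{9}$$

This is the Lorentzian announced in (4), with $C_*=4\mathcal C/\pi$.

As a check on the normalization, set $\hat L=0$ and $w^2=d/2$. To first order in $\Pi$, the damping is governed by $\mathrm{Re}\,R(p_z+w,p_z+w)\simeq\pi w^2/(w^2+d)=\pi/3$. This reproduces the coefficient $4/3$ in (1).

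## 3 Estimates on the collision integrals

All functions below are symmetric about the $z$ axis. The sign $\lesssim$ hides constants independent of $\theta$, $d$ and $w$.

Let $\psi$ have finite norm and $D(\psi)=Q^2$. We show that

$$\psi=\alpha E+\beta p_z+\varphi_1+\varphi',$$

where $\varphi_1$ has angular momentum $l=1$, $\varphi'$ has no $l=1$ part, and their root mean squares over directions, $\Phi_1(E)$ and $\Phi'(E)$, satisfy

$$\int_{4d}^{4/\theta}\Phi'^2\,\frac{dE}{E^2}\lesssim Q^2,\qquad
\int_s^{4s}\Phi_1^2\,\frac{dE}{E^2}\lesssim Q^2(1+|\ln s|)\quad(4d\le s\le1/\theta), \tag{10}$$

$$\int_{E<4d}\Phi\,d\mu+\int_{E>1/\theta}(\theta E)^2\,\Phi\,d\mu\lesssim Q'. \tag{11}$$

In (11), $Q'=Q$ for $\Phi=\Phi'$, and $Q'=Q\sqrt N$ for $\Phi=\Phi_1$.

Since $D$ is rotationally invariant, we may treat each $l$ separately. Let $s_j=2^{j+2}d$, up to the first index $J$ with $s_J\ge1/\theta$, and let $I_j=[s_j,4s_j]$. The triangles

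$$E_2>s_j,\qquad E_3>s_j,\qquad E_2+E_3<4s_j$$

are disjoint and consist of allowed collisions. On each, $\nu_1\nu_2\nu_3$ is of order $s_j^{-3}$, and the cosine of the angle between ${\bf p}_2$ and ${\bf p}_3$ is at most $1/6$. Let $D_j$ be the contribution of the $j$th triangle to $D_{12}$.

**(a) $l=0$.** On $L^2(1,4)$, consider the integral of $|\psi(x+y)-\psi(x)-\psi(y)|^2$ over $x,y>1$, $x+y<4$. Its operator is multiplication by a function bounded below, plus an integral operator with a bounded kernel. Zero is therefore an isolated eigenvalue.

Differentiating the equation $\psi(x+y)=\psi(x)+\psi(y)$ in the sense of distributions shows that $\psi''=0$ on $(1,3)$ and on $(2,4)$. The null space thus consists of the multiples of $x$. By scaling, there are constants $\alpha_j$ with

$$\int_{I_j}|\psi-\alpha_jE|^2\,dE/E^2\lesssim D_j .$$

Comparison on the overlaps gives $\sqrt{s_j}\,|\alpha_j-\alpha_{j+1}|\lesssim\sqrt{D_j+D_{j+1}}$. Take $\alpha=\alpha_J$. The norm of $\psi-\alpha E$ on $I_j$ is then $\lesssim\sum_{i\ge j}2^{-(i-j)/2}\sqrt{D_i}$. Young's convolution inequality gives the first bound in (10).

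**(b) $l=1$.** For $\psi=p_zF(E)$,

$$\overline{|\partial\psi|^2}=\tfrac13\,|{\bf p}_2(F_1-F_2)+{\bf p}_3(F_1-F_3)|^2\gtrsim s_j\,|F_1-F_2|^2 .$$

The argument of (a) applies, now with the constants as null space. It gives

$$\int_{I_j}|F-\beta_j|^2\,dE/E\lesssim D_j,\qquad |\beta_j-\beta_{j+1}|\lesssim\sqrt{D_j+D_{j+1}} . \tag{12}$$

Choose $\beta=\beta_j$ for the $s_j$ nearest to 1. The Schwarz inequality gives the second bound in (10).

**(c) $l\ge2$.** By the addition theorem, $\overline{|\partial\psi|^2}$ is a quadratic form in the three radial amplitudes. Up to signs, its matrix is the Gram matrix $P_l(\hat{\bf p}_i\cdot\hat{\bf p}_j)$.

For $4d<E_2<E_3<2E_2$, the three directions are coplanar, with mutual angles bounded away from $0$ and $\pi$. Harmonics of degree $l$, restricted to their plane, span $e^{im\phi}$ with $m=-l,-l+2,\dots,l$. The Gram matrix is therefore nonsingular, by Vandermonde's determinant. It tends uniformly to the identity as $l\to\infty$, so it is bounded below uniformly in $l$. Integrating over $E_3$ completes the proof of (10).

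**(d) High energies.** By (10), the mean of $\Phi$ over $[s,4s]$ is $\lesssim Q'\sqrt s$. In any collision, Minkowski's inequality bounds $\Phi$ at one energy by its values at the other energies plus the root mean square of $\partial\varphi$, or of $\partial_4\varphi$.

Put $x=\theta E$ and $I=\int_1^\infty e^{-3x/4}\Phi\,dx$, which is finite. Apply Minkowski's inequality for $x_1>1$ and average over $1/4<x_3<1/2$. Since $\nu_1\nu_2\nu_3\ge\theta^3e^{-x_1}$, the Schwarz inequality gives

$$I\le e^{-3/16}I+O(Q'\theta^{-1/2}).$$

For $x>1$ we have $d\mu\lesssim\sqrt{\theta x}\,e^{-x}dx$, so this bounds the second term of (11).

**(e) Low energies.** For $E<4d$ we have $d\mu\lesssim p^2dp/d^2$. Put $Y=12d^2/p^2$.

If $Y\le1/\theta$, all partners with $Y<E_3<2Y$ are allowed, and $\nu_1\nu_2\nu_3\gtrsim1/(dY^2)$. Averaging over these partners bounds the contribution to (11) by a multiple of

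$$Q'\int\sqrt Y\,\frac{p^2dp}{d^2}+Q\left(\int\frac{p^3Y\,dp}{d^3}\right)^{1/2}\lesssim Q' .$$

The remaining atoms have $p^2<12\epsilon d$. For these we use $C_{22}$ collisions with $8d<E_3,E_4<9d$, whose weight in (6) is $\gtrsim\lambda\sqrt\theta\,p/d^4$. The same averaging gives a contribution $\lesssim Q'\epsilon^{3/2}+Q\sqrt{\epsilon/\lambda}$. This proves (11).

## 4 The scale-invariant limit

Call $h({\bf p})$ a test function if it is smooth, vanishes near $p=0$ and is constant for large $p$. We first estimate $D(h)$.

In a $C_{12}$ collision with $E_3\le E_2$, we have $|\partial h|^2\lesssim\min(1,E_3)$, and $\partial h=0$ unless $E_2\gtrsim1$. Since $\nu\le1/E$, the integrand of $D_{12}(h)$ is dominated by the integrable function

$$\frac{\min(1,E_3)}{E_2^2E_3},\qquad E_3\le E_2,\quad E_2\gtrsim1 . \tag{13}$$

In a $C_{22}$ collision, order the energies as $E_1\le E_3\le E_4\le E_2$. Momentum conservation gives $|\partial_4h|^2\lesssim\min(1,E_3)$, and $\partial_4h=0$ unless $E_1\lesssim1\lesssim E_4$. The integrand is dominated by $E_1^{-1/2}\min(1,E_3)/(E_3E_4^2)$, which is integrable on this region. Hence $D_{22}(h)=O(\sqrt\theta)$.

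Now let $(\hat L+iK)\psi=S$, with $S=p_z$ or $S=w$. Put $\sigma=1$ in the first case and $\sigma=w$ in the second. Then

$$D(h,\psi)+i(hK,\psi)=(h,S),\qquad Q^2\equiv D(\psi)=\mathrm{Re}\,(S,\psi). \tag{14}$$

To control $\alpha$ and $\beta$, take $h$ to be first a fixed positive radial bump and then the collision invariant $p_z$. Note that $(p_z^2,E)$ is of order $\theta^{-3/2}$ and $(p_z,p_z)$ is of order $\theta^{-1/2}$. With (10) and (11), the two choices give

$$|\beta|\lesssim Q+w|\alpha|+\sigma,\qquad |\alpha|\lesssim\sqrt\theta\,Q+\theta w(|\beta|+Q\sqrt N)+\theta\sigma .$$

Therefore

$$|\beta|\lesssim Q+\sigma,\qquad |\alpha|\lesssim\sqrt\theta\,(Q+\sigma). \tag{15}$$

Next let $e$ be an even test function equal to 1 at large $p$, and put $\eta=1-e$. Taking $h=e$ in (14) gives

$$(p_z,\psi)=(p_z\eta,\psi)+iD(e,\psi)+w(e,\psi)-i(e,S). \tag{16}$$

By (10), (11) and (15), the first two terms are $\lesssim Q+\sigma$. The last term is zero for $S=p_z$ and $O(w)$ for $S=w$.

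For the third term we use $(1,E)\lesssim\theta^{-1/2}$ and the Schwarz inequality over the $O(N)$ shells. This gives

$$w|(e,\psi)|+w|(1,\psi)|\lesssim\kappa\,(Q+\sigma).$$

For $S=w$ it follows that $Q^2\lesssim\kappa(Q+w)$, so $Q\lesssim\kappa$. The last two statements of (8) follow. For $S=p_z$ we obtain $Q^2\lesssim Q+1$, so $Q\lesssim1$.

**Passing to the limit.** Take $S=p_z$ and any sequence of parameters with $\theta,\kappa\to0$. By (10) and (15), a subsequence of the solutions converges weakly in $L^2$ on compact energy intervals. Call the limit $\psi$.

For each $l$, the coefficients of $D_{12}$ converge uniformly on compact sets. The limiting measure is $d\mu_0=dp/p^2$, and the limiting form is

$$D_0(\psi)=\int_0^\infty\frac{dp}{p^3}\int_0^1\frac{dt}{t(1-t)}\;\overline{|\partial\psi|^2},\qquad {\bf p}_2\perp{\bf p}_3,\quad p_1=p,\quad p_2=\sqrt t\,p . \tag{17}$$

The bound (13) makes the contribution to $D(h,\psi)$ from outside large compact sets uniformly small, and $D_{22}(h)\to0$. For compactly supported test functions with finitely many harmonics, we thus obtain

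$$D_0(h,\psi)+i(hp_z,\psi)_0=(h,p_z)_0 . \tag{18}$$

The small-$p$ part of $(p_z\eta,\psi)$ is uniformly small, by (10), (11) and (15). Hence (16) and weak lower semicontinuity give

$$R(p_z,p_z)\to\mathcal C=(p_z\eta,\psi)_0+iD_0(e,\psi),\qquad D_0(\psi)\le\mathrm{Re}\,\mathcal C . \tag{19}$$

**Uniqueness.** Write $p=e^\tau$ and $\psi=p\sum_lF_l(\tau)Y_l$, with $\overline{Y_l^2}=1$. Since $\alpha\to0$, (10) shows that $\sum_{l\ne1}|F_l|^2$ is integrable in $\tau$. Applying (12) to $D_0$, whose shell contributions are summable, shows that the averages of $|F_1|^2$ over unit intervals are $o(|\tau|)$.

Let $\chi=\chi_0(\tau/\rho)$, where $\chi_0$ is smooth, compactly supported and equal to 1 near zero. We have

$$\partial(\chi\psi)=\chi_1\,\partial\psi-\sum_{j=2,3}(\chi_j-\chi_1)\psi_j .$$

The squared norm of the last sum, in the measure of (17), is

$$\lesssim\rho^{-2}\int\sum_l|F_l(\tau)|^2\,e^{-\mathrm{dist}(\tau,\,\mathrm{supp}\,\chi)}\,d\tau ,$$

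which tends to zero as $\rho\to\infty$. Hence $\chi\psi\to\psi$ in the seminorm $D_0$.

Let $\psi$ now be the difference of two solutions of (18) with these properties. We may use $h=\chi\psi^*$, by truncating in $l$ and smoothing in $\tau$, since both operations commute with $D_0$. The streaming term is then purely imaginary. Taking the real part and letting $\rho\to\infty$ gives $D_0(\psi)=0$. So $\psi$ is a multiple of $p_z$, and the homogeneous equation forces it to vanish.

The limit is therefore the same for all sequences of parameters. Equation (18) is invariant under $\psi({\bf p})\to-\psi^*(-{\bf p})$. By uniqueness, $\psi=\psi_o+i\psi_e$ with $\psi_o$ real and odd and $\psi_e$ real and even. Thus $\mathcal C$ is real, and

$$\mathcal C=(p_z\eta,\psi_o)_0-D_0(e,\psi_e),\qquad D_0(\psi_o)+D_0(\psi_e)\le\mathcal C . \tag{20}$$

This proves (8), apart from the positivity of $\mathcal C$, which follows from the lower bound below.

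## 5 The damping coefficient

A Fourier transform in $\tau$ diagonalizes (17):

$$D_0=\sum_l\int\frac{d\xi}{2\pi}\,W_l(\xi)\,|\hat F_l(\xi)|^2,$$

$$W_l=4\int_0^1\frac{t-\sqrt t\,P_l(\sqrt t)\cos(\tfrac12\xi\ln t)}{t(1-t)}\,dt+\frac{2\pi P_l(0)}{\cosh(\pi\xi/2)} .$$

In terms of the digamma function $\Psi$ and Euler's constant $\gamma_E$,

$$\begin{aligned}
W_0&=4\gamma_E+4\,\mathrm{Re}\,\Psi\!\left(\tfrac{1+i\xi}2\right)+\frac{2\pi}{\cosh(\pi\xi/2)},&
W_1&=4\gamma_E+4\,\mathrm{Re}\,\Psi\!\left(1+\tfrac{i\xi}2\right),\\
W_2&=W_0+\frac{12}{1+\xi^2}-\frac{3\pi}{\cosh(\pi\xi/2)},&
W_3&=W_1+\frac{40}{4+\xi^2}.
\end{aligned} \tag{21}$$

These functions are positive, except that $W_1$ has a double zero at $\xi=0$, which expresses momentum conservation.

We use Szegő's theorem [13]. For an integrable weight $\varrho\ge0$ on the unit circle, the infimum of the mean of $\varrho|G|^2$ over polynomials with $G(0)=1$ equals the geometric mean of $\varrho$.

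The map $z\mapsto\tan(\pi z/4)$ sends the strip $|\mathrm{Re}\,z|<1$ onto the disc. Normalized arc length becomes $d\xi/[4\cosh(\pi\xi/2)]$ on each edge $z=\pm1+i\xi$. Define

$$\mathcal M[f]=\int_0^\infty\frac{f(\xi)\,d\xi}{\cosh(\pi\xi/2)} .$$

Since $\mathcal M[\ln\cosh(\pi\xi/2)]=\ln2$, the theorem gives, for even weights $X_\pm$,

$$\inf_H\int\frac{d\xi}{2\pi}\Big[X_-|H(-1+i\xi)|^2+X_+|H(1+i\xi)|^2\Big]=\frac4\pi\exp\!\Big(\tfrac12\mathcal M[\ln X_-X_+]\Big). \tag{22}$$

Here $H=H_0(z)\,G(\tan(\pi z/4))$, where $G$ has real coefficients and $H_0$ is $e^{z^2}$ or $(1-z)e^{z^2}$. The factor $H_0$ makes the weights integrable. It does not change the right side, because $\ln|H_0|$ has boundary mean $\ln|H_0(0)|=0$. For the factor $1-z$, this last statement reads

$$\mathcal M[\ln(\xi^2(4+\xi^2))]=0 . \tag{23}$$

These functions $H$ are analytic, and decay rapidly in $\xi$, throughout $|\mathrm{Re}\,z|<2$. The trial functions built from them below therefore have exponential tails in $\tau$, which can be cut off with arbitrarily small error.

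**Lower bound.** Take $h=\sqrt3\,p_zF(\tau)$ in (18), and let $H(z)=\int Fe^{(1+z)\tau}d\tau$. The real part of (18) is

$$H(0)/\sqrt3=D_0(h,\psi_o)-(hp_z,\psi_e)_0 .$$

The function $hp_z$ contains only $l=0$ and $l=2$. By the Schwarz inequality and (20), $H(0)^2/3$ is at most $\mathcal C$ times the integral in (22), with

$$X_-=W_1,\qquad X_+=\frac1{3W_0}+\frac4{15W_2}.$$

Optimizing over $H$ and using (23), we find $C_*\ge C_-$, where

$$C_\pm=\frac1{\sqrt3}\exp\!\Big(\tfrac12\mathcal M[f_\pm]\Big),\qquad
f_-=\ln\frac{\xi^2(4+\xi^2)}{W_1\,[1/W_0+4/(5W_2)]} . \tag{24}$$

**Upper bound.** In (20), take $\eta=\eta_0(p)+\eta_2(p)P_2(\hat p_z)$. Let $M_l(z)=\int\eta_l\,e^{z\tau}d\tau$, continued analytically from $\mathrm{Re}\,z>0$. Then $M_2$ is regular at $z=0$, while $M_0$ has a simple pole there with residue 1.

We have

$$p_z\eta=p\left[(\eta_0+\tfrac25\eta_2)P_1+\tfrac35\eta_2P_3\right].$$

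Put $U=M_0+\frac25M_2$ and require $U(1)=0$. After cutting off the tails, this condition is restored by adding a small multiple of a fixed bump to $\eta_0$. The Schwarz inequality in (20) gives

$$\mathcal C\le\int\frac{d\xi}{2\pi}\left\{\Big[W_0|M_0|^2+\tfrac15W_2|M_2|^2\Big]_{z=-1+i\xi}+\Big[\frac{|U|^2}{3W_1}+\frac{9|M_2|^2}{175W_3}\Big]_{z=1+i\xi}\right\}.$$

In the $l=1$ term, Plancherel's formula is applied to $\chi F_1$ and the cutoff is then removed.

We now choose

$$U=\frac\pi4\cot\!\Big(\frac{\pi z}4\Big)H(z),\qquad M_2=\frac{3z}{4(z-1)}\,U,\qquad H_0=(1-z)e^{z^2}.$$

The cotangent has modulus one on both edges of the strip. The bound is therefore $(\pi/4)^2$ times the integral in (22), with $X_-=Z_-/(4+\xi^2)$ and $X_+=Z_+/(3\xi^2)$, where

$$Z_-=\frac{289+49\xi^2}{100}\,W_0+\frac{9(1+\xi^2)}{80}\,W_2,\qquad
Z_+=\frac{\xi^2}{W_1}+\frac{243(1+\xi^2)}{2800\,W_3}.$$

Hence $C_*\le C_+$, with

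$$f_+=\ln(Z_-Z_+). \tag{25}$$

**Numerical values.** The bounds (24) and (25) are exact. We evaluate them by hand from the series for $\Psi$.

| $\xi$ | 0 | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 |
|---|---|---|---|---|---|---|---|---|---|
| $W_0$ | 0.738 | 0.900 | 1.341 | 1.957 | 2.644 | 3.325 | 3.962 | 4.541 | 5.061 |
| $W_1$ | 0 | 0.285 | 0.993 | 1.853 | 2.687 | 3.434 | 4.088 | 4.660 | 5.167 |
| $f_-$ | 0.734 | 1.016 | 1.647 | 2.359 | 3.044 | 3.672 | 4.239 | 4.751 | 5.213 |
| $f_+$ | 0.745 | 1.040 | 1.700 | 2.445 | 3.156 | 3.804 | 4.385 | 4.905 | 5.373 |

The integrands are even and analytic, so the trapezoidal rule converges exponentially. With step $1/2$ it gives $\mathcal M[f_-]\simeq1.397$ and $\mathcal M[f_+]\simeq1.437$. Each value includes about $0.01$ from $\xi>4$. Thus

$$C_-\simeq1.161,\qquad C_+\simeq1.185,$$

which is the range quoted in (4).

**Comparison with the two limits.** The rate in (1) is $1/\tau'=(8aTk/\pi)D(1)$. Since $D(1)$ is of order $1/d$, this rate is of order $aTk_*$. The two-fluid relaxation time of [1] is $\tau_\mu=\sigma_H\tau'$, with $\sigma_H\simeq\tilde\gamma$. If $\tau_c$ is the collision time of a thermal atom, then

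$$\omega\tau_\mu\sim k/k_*,\qquad \omega\tau_c\sim\sqrt\epsilon\;k/k_\ell .$$

Three conclusions follow.

1. For $k_\ell\ll k\ll k_\ell/\sqrt\epsilon$, both $\omega\tau_c$ and $\omega\tau_\mu$ are small. These are the conditions given in [1] for Landau's hydrodynamics, yet the damping is linear in $k$. The $k^2$ law requires the stronger condition $k\lesssim k_\ell$.

2. In the upper part of the range (3), $\omega\tau_c\gg1$, which is the collisionless condition of [1]. There the term $1/2\tau'$ in (1) exceeds the actual total damping by a factor of order $k_*/k$. The slow atoms responsible for that term have come into equilibrium with the condensate.

3. The ratio $\Gamma/\omega\simeq C_*\tilde\gamma/\sqrt2$ is independent of $k$ and tends to zero in the dilute limit. The mode stays sharp across the whole range. The loss of second sound reported in [8] was found at $gn=0.3\,k_BT_{BEC}$, where $\epsilon$ is not small and the range (3) does not exist.

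The coefficient $C_*$ lies strictly below the collisionless value $4/3$ of the same equations. It is within 1.5% of the Bogoliubov value $3\pi/8\simeq1.178$, although the two numbers arise from different processes. We do not know whether they are equal.

Our result is an asymptotic statement about the linearized ZNG equations for a uniform gas, and we have not estimated the rate of approach to the limit. The limiting equation (18) involves only atoms with $gn_c\ll E\ll k_BT$, for which the Hartree-Fock spectrum is accurate. We therefore expect the same $C_*$ for Bogoliubov quasiparticles, but we have not proved this.

## References

1. A. Griffin, *Condensate oscillations, kinetic equations and two-fluid hydrodynamics in a Bose gas*, summer school lectures (2000).
2. E. Zaremba, T. Nikuni and A. Griffin, J. Low Temp. Phys. **116**, 277 (1999).
3. T. R. Kirkpatrick and J. R. Dorfman, J. Low Temp. Phys. **58**, 301 and 399 (1985).
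4. T. Nikuni and A. Griffin, Phys. Rev. A **63**, 033608 (2001).
5. *Damping of low-energy excitations of a Bose-condensed gas in the hydrodynamic regime*, arXiv:cond-mat/9911238.
6. J. E. Williams and A. Griffin, Phys. Rev. A **63**, 023612 (2001).
7. P. Szépfalusy and I. Kondor, Ann. Phys. (N.Y.) **82**, 1 (1974); L. P. Pitaevskii and S. Stringari, Phys. Lett. A **235**, 398 (1997).
8. H. Hiyane, S. Watabe and T. Nikuni, arXiv:2310.01988.
9. M. Escobedo, F. Pezzotti and M. Valle, arXiv:1008.0714.
10. M. Escobedo, arXiv:2005.12984.
11. A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. **35**, 127 (1994); A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).
12. A. Mellet, S. Mischler and C. Mouhot, Arch. Ration. Mech. Anal. **199**, 493 (2011).
13. U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958), Ch. 3.
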